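\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.12in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Scal}{\operatorname{Scal}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diver}{\operatorname{div}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\II}{\mathrm{II}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{conjecture}[theorem]{Conjecture}

\title[An Elementary Proof of the Sphere Theorem]
{An Elementary Proof of the Sphere Theorem for Immersed Hypersurfaces with Constant Scalar Curvature}
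\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{53C42, 53C40, 53C24}
\keywords{Constant scalar curvature, immersed filling, two-convexity, parallel hypersurface}

\begin{document}

\begin{abstract}
We give a short proof that a closed connected hypersurface immersed in Euclidean space with constant scalar curvature is a round sphere. This was shown by F.~Li for two-convex hypersurfaces and by You and Zhang in general. The immersed filling needed for Ros's argument is built by repeatedly removing a collar and attaching a slanted one. The construction uses no curvature flow, no Morse theory and no general position argument.
\end{abstract}

\maketitle

\section{Introduction}

Let $F:M^n\looparrowright\R^{n+1}$, $n\ge2$, be a smooth immersion of a connected manifold which is closed, that is, compact with empty boundary. Given a unit normal $\nu$, we write $\lambda_1\le\dots\le\lambda_n$ for the principal curvatures and $H$ for their sum. Signs are specified in Section~\ref{sec:prelim}. Our subject is Problem~31 of Yau's list.

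\begin{conjecture}[Yau \cite{Yau}]\label{conj:yau}
If the metric induced by $F$ has constant scalar curvature, then it is the metric of a round sphere.
\end{conjecture}

Cheng and Yau \cite{CY} treated nonnegative sectional curvature, and Ros \cite{Ros88} treated embeddings. Ros also noted, crediting Pinkall, that an immersed filling can take the place of the enclosed domain \cite[p.~452]{Ros87}. F.~Li \cite{Li} combined this remark with the filling that Huisken and Sinestrari \cite{HS} obtain from mean curvature flow with surgery. He thereby proved the conjecture for two-convex hypersurfaces, those with $\lambda_1+\lambda_2\ge0$, and hence for $n=3$. You and Zhang \cite{YZ} then settled all dimensions by filling every \emph{strictly $(n-1)$-convex} immersion, meaning one with
\begin{equation}\label{eq:convex}
 \lambda_1+\dots+\lambda_{n-1}>0 .
\end{equation}
Their construction develops Gromov's method of hyperplane sections \cite[pp.~23--25]{Gromov}. They perturb $F$ until a height function is Morse and generic, and continue the fillings of the sections through regular levels using Howard's rolling theorem \cite{Howard}. They cross each critical level by a cut-and-paste construction with quantitative estimates, and finally assemble the resulting manifolds with corners.

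What we add is a much shorter construction of the filling. The statements below are known, and all of them are proved here in full.

\begin{definition}\label{def:filling}
An immersed filling of $(F,\nu)$ is a compact manifold $\Omega^{n+1}$ with $\partial\Omega=M$, together with an immersion $G:\Omega\looparrowright\R^{n+1}$ which extends $F$ and sends outward vectors to the side of $\nu$.
\end{definition}

\begin{theorem}[Ros \cite{Ros87}]\label{thm:ros}
Suppose that $F$ has constant scalar curvature, that $H>0$, and that $(F,\nu)$ has an immersed filling. Then $F$ maps $M$ diffeomorphically onto a round sphere.
\end{theorem}

\begin{theorem}[You--Zhang \cite{YZ}]\label{thm:filling}
If $(F,\nu)$ is strictly $(n-1)$-convex, then it has an immersed filling.
\end{theorem}

Constant scalar curvature forces \eqref{eq:convex}, so these two results yield the sphere theorem.

\begin{theorem}[Li \cite{Li}, You--Zhang \cite{YZ}]\label{thm:main}
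Let $n\ge2$. An immersion $F:M^n\looparrowright\R^{n+1}$ of a closed connected manifold with constant scalar curvature maps $M$ diffeomorphically onto a round sphere.
\end{theorem}

The main theorem of Li \cite[Theorem~1.4]{Li} is the special case in which $n\ge3$ and $F$ is two-convex. We never use two-convexity.

Here is the idea. We fill the part of $M$ below a horizontal hyperplane and improve this partial filling by two moves. The first removes an inner collar of a fixed width $\eps$, with an arbitrarily small loss of height. This is possible because \eqref{eq:convex} prevents the collar from running into itself. The second attaches a slanted collar, whose outer face is $M$ translated downwards by $\eps/2$. The two moves together raise the filled height by a fixed amount. Starting from the empty filling, we reach the top of $M$ in finitely many steps. No section of $M$ has to be a manifold, and critical heights need no separate construction.

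Several ingredients come from earlier work. Sweeping by hyperplanes and excluding interior collisions is Gromov's idea. You and Zhang already rely on a collar of uniform width and, at critical points, on the connectedness of the outer side of the hypersurface. Our Proposition~\ref{prop:remove} is a half-space counterpart of the rolling theorem they use. The averaging over signs in Lemma~\ref{lem:local} is borrowed from a proof of the $S$-lemma in \cite{BN}. The new points are the iteration of the two moves and the direct proof of the first move from one local lemma.

Our comparisons refer to the original versions of \cite{Li} and \cite{YZ}. Both have been revised, and we have not compared our argument with the revised proofs. The revision of \cite{YZ}, joint with Yau, allows equality in \eqref{eq:convex}. We neither need nor recover that extension.

Section~\ref{sec:prelim} contains notation and two standard lemmas. Section~\ref{sec:ros} proves Theorem~\ref{thm:ros}. The new argument is in Section~\ref{sec:filling}, where Theorems~\ref{thm:filling} and~\ref{thm:main} are proved.

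\section{Notation and preliminaries}\label{sec:prelim}

The shape operator is $A=D\nu$ and $\II(v,w)=\langle Av,w\rangle$, so a sphere with its outward normal has $A>0$. The side of a hypersurface into which $\nu$ points is called its \emph{outer side}. Put $P_1=H\Id-A$. The equations of Gauss and Codazzi give
\begin{equation}\label{eq:gc}
 \Scal=H^2-|A|^2=\tr(P_1A),\qquad \diver P_1=0 .
\end{equation}
For a unit tangent vector $w$, the trace of $\II$ on $w^\perp$ is $\langle P_1w,w\rangle$. Thus \eqref{eq:convex} is equivalent to $P_1>0$, and says that $\II$ has positive trace on every $(n-1)$-dimensional tangent subspace.

The inner parallel maps $F_s=F-s\nu$ satisfy $dF_s=dF\circ(\Id-sA)$. If $s\ge0$ and $s\lambda_n<1$ on $M$, then $F_s$ is an immersion with unit normal $\nu$ and principal curvatures
\begin{equation}\label{eq:parallel}
 \frac{\lambda_i}{1-s\lambda_i}\ge\lambda_i .
\end{equation}
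In particular $F_s$ inherits \eqref{eq:convex} from $F$.

\subsection{Positivity and the Minkowski formula}

\begin{lemma}\label{lem:positive}
If $\Scal$ is constant, then $F$ has a global unit normal for which $H>0$ and \eqref{eq:convex} holds.
\end{lemma}

\begin{proof}
At a maximum point of $|F|$ the principal curvatures are nonzero and have the same sign. Hence the constant $\Scal$ is positive, and $H^2>|A|^2$ everywhere by \eqref{eq:gc}. The mean curvature vector therefore has no zeros, and it determines a unit normal with $H>|A|\ge\lambda_n$.
\end{proof}

\begin{lemma}[Hsiung \cite{Hsiung}]\label{lem:minkowski}
With $u=\langle F,\nu\rangle$ we have
\[
 (n-1)\int_M H\,d\mu=\int_M u\,\Scal\,d\mu .
\]
\end{lemma}

\begin{proof}
The tangential part $F^T$ of the position vector satisfies $\nabla F^T=\Id-uA$. By \eqref{eq:gc}, $\diver(P_1F^T)=(n-1)H-u\Scal$. Now integrate over $M$.
\end{proof}

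\section{The rigidity argument on a filling}\label{sec:ros}

This section is classical. Let $(\Omega,G)$ be an immersed filling, and give $\Omega$ the flat metric pulled back by $G$. Then $\nu$ is its outward unit normal. The pullback of the position field has divergence $n+1$, so
\begin{equation}\label{eq:volume}
 \int_M u\,d\mu=(n+1)\Vol(\Omega).
\end{equation}
For the next inequality we follow Montiel and Ros \cite{MR}.

\begin{proposition}[Heintze--Karcher \cite{HK}, Ros \cite{Ros87}]\label{prop:hk}
If $H>0$, then
\[
 (n+1)\Vol(\Omega)\le n\int_M\frac{d\mu}{H}.
\]
\end{proposition}

\begin{proof}
A closed $(n+1)$-manifold cannot be immersed in $\R^{n+1}$, so each point of $\Omega$ is joined to $M$ by a shortest path. Such a path is a normal geodesic with no focal point in its interior. Hence $\Omega$ is covered by the points $\exp_p(-s\nu)$ with $0\le s\le c(p)$, where the cut distance satisfies $c\le1/\lambda_n\le n/H$. Since $G(\exp_p(-s\nu))=F_s(p)$, the Jacobian of this parametrization is $\prod_i(1-s\lambda_i)$, and all its factors are nonnegative. The area formula and the arithmetic--geometric mean inequality give
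\[
 \Vol(\Omega)\le\int_M\int_0^{c}\prod_i(1-s\lambda_i)\,ds\,d\mu
 \le\int_M\int_0^{n/H}\Bigl(1-\frac{sH}{n}\Bigr)^n ds\,d\mu
 =\frac{n}{n+1}\int_M\frac{d\mu}{H}.\qedhere
\]
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:ros}}]
As in Lemma~\ref{lem:positive}, $\Scal>0$. By Lemma~\ref{lem:minkowski}, equation \eqref{eq:volume} and Proposition~\ref{prop:hk},
\[
 0\ge\int_M\frac{(n-1)H^2-n\Scal}{H}\,d\mu=\int_M\frac{n|A|^2-H^2}{H}\,d\mu .
\]
The last integrand is nonnegative and vanishes only at umbilic points. So $A=\kappa\Id$ with $\kappa>0$, and $\kappa$ is constant because $\Scal=n(n-1)\kappa^2$. Then $F-\nu/\kappa$ is constant, so $F$ is a local diffeomorphism into a sphere of radius $1/\kappa$. It is a covering because $M$ is compact, and a diffeomorphism because $M$ is connected and $n\ge2$.
\end{proof}

\section{Fillings below a hyperplane and the sphere theorem}\label{sec:filling}

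Let $h$ be the last coordinate of $\R^{n+1}$ and let $e$ be its gradient. Vectors orthogonal to $e$ are called horizontal. Assume that $(F,\nu)$ satisfies \eqref{eq:convex}, and fix $\eps>0$ with $\eps\lambda_n<1$ on $M$.

\begin{definition}\label{def:below}
A filling of $F$ below $t\in\R$ is a manifold $X^{n+1}$, possibly empty or disconnected, with boundary $\{p\in M:h(F(p))<t\}$, together with an immersion $G:X\looparrowright\{h<t\}$ such that
\begin{enumerate}
\item[(i)] $G=F$ on $\partial X$, and $G$ sends outward vectors to the side of $\nu$;
\item[(ii)] the set $\{h\circ G\le b\}$ is compact for every $b<t$.
\end{enumerate}
\end{definition}

The same definition applies to $F_\eps$ and to translates of $F$, always with the normal $\nu$.

\subsection{A local lemma}

The curvature hypothesis enters the construction only through the following lemma. Outer sides are understood to be open.

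\begin{lemma}\label{lem:local}
Let $\Sigma$ and $\Sigma'$ be small embedded pieces of strictly $(n-1)$-convex hypersurfaces, both passing through a point $x$ with $h(x)\le b$.
\begin{enumerate}
\item[(a)] There is a horizontal vector $v$ such that $x+\tau v$ lies on the outer sides of both $\Sigma$ and $\Sigma'$ for all small $\tau>0$.
\item[(b)] The point $x$ has arbitrarily small neighborhoods in $\{h\le b\}$ which meet the outer side of $\Sigma$ in a nonempty connected set.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $\nu,\nu'$ be the normals at $x$. If $e,\nu,\nu'$ are linearly independent, choose $v\perp e$ with $\langle v,\nu\rangle=\langle v,\nu'\rangle=1$. Otherwise some $(n-1)$-dimensional subspace $V$ is orthogonal to all three. The two second fundamental forms $\II,\II'$ have positive trace on $V$. Take an orthonormal basis $(v_i)$ of $V$ which diagonalizes $\II|_V$, and consider the vectors $v=\sum_i\pm v_i$. Each has $\II(v,v)=\tr_V\II>0$, and the average of $\II'(v,v)$ over all choices of signs is $\tr_V\II'>0$. So both forms are positive on one such $v$. The tangent line in that direction leaves both hypersurfaces to the outer side.

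(b) Let $\varphi$ be the signed distance to $\Sigma$, positive on the outer side. We choose a horizontal subspace $V$. If $\nu\ne\pm e$, let $V$ be the line spanned by the horizontal part of $\nu$. Then $\varphi$ is strictly monotone along $V$ near $x$. If $\nu=\pm e$, let $V$ be a tangent $2$-plane on which $\II$ is positive definite; it exists because $\lambda_{n-1}>0$. Then $\varphi$ is strictly convex along $V$ near $x$.

Let $B$ be a small closed ball about $0$ in $V$, and put $S=\{w\in\partial B:\varphi(x+w)>0\}$. This is a single point in the first case and the whole circle in the second, so it is compact and connected. Let $W$ be the intersection of $\{h\le b\}$ with a ball about $x$ in $x+V^\perp$, so small that $\varphi>0$ on $W+S$. Then $W+B$ is a neighborhood of $x$ in $\{h\le b\}$. By monotonicity or convexity, each of its points can be joined to the connected set $W+S$ by a segment in $W+B$, parallel to $V$, along which $\varphi$ does not decrease. Hence $(W+B)\cap\{\varphi>0\}$ is connected.
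\end{proof}

\subsection{Removing and attaching a collar}

\begin{proposition}\label{prop:remove}
If $F$ has a filling below $t$, then $F_\eps$ has a filling below every $b<t$.
\end{proposition}

\begin{proof}
Let $(X,G)$ be the given filling. Put $N=M\times[0,\eps]$ and $E(p,s)=F_s(p)$. The map $E$ is an immersion. By \eqref{eq:parallel} it carries each level $\{s=r\}$ to a strictly $(n-1)$-convex hypersurface, whose outer side corresponds locally to $\{s<r\}$. Set
\[
 D=\{z\in N:h(E(z))\le b\},\qquad D_r=D\cap\{s\le r\},\qquad D_r^-=D\cap\{s<r\}.
\]
Lemma~\ref{lem:local}(a), with $\Sigma'=\Sigma$, shows that
\begin{equation}\label{eq:dense}
 D_r^-\text{ is dense in }D_r\qquad\text{for }0<r\le\eps .
\end{equation}
By a \emph{lift} we mean a continuous map $\psi$ from $D_r$ or $D_r^-$ to $X$ with $G\circ\psi=E$ and $\psi(p,0)=p$. Call $r\in[0,\eps]$ \emph{good} if $D_r$ has an injective lift. The good numbers form an interval containing $0$, and we shall show that $\eps$ is good. Note that an injective lift sends points with $s>0$ to the interior of $X$, because the boundary points of height at most $b$ are already the images of points of $D_0$.

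\smallskip
\emph{Step 1: lifts are unique.}
Since $G$ is locally injective, the set where two lifts on $D_r$ differ is open and closed in $D_r$. It misses $D_0$. If it were nonempty, $s$ would attain a positive minimum on it, contrary to \eqref{eq:dense}.

\smallskip
\emph{Step 2: if $r<\eps$ is good, then so is some larger number.}
Let $\Gamma$ be the graph of the injective lift $\psi$ on $D_r$. It is a compact subset of
\[
 Z=\{(z,y)\in N\times X:E(z)=G(y)\}.
\]
For $z\in D_r$, the maps $E$ and $G$ send suitable neighborhoods of $z$ and $\psi(z)$ homeomorphically onto the same set. This set is a ball if $s(z)>0$, and a one-sided neighborhood if $s(z)=0$. So the projection $\pi_N:Z\to N$ is a local homeomorphism near $\Gamma$.

Both projections $\pi_N$ and $\pi_X$ are locally injective, and both are injective on $\Gamma$. They are therefore injective on a neighborhood of $\Gamma$, since otherwise pairs of distinct points with equal images would accumulate at a single point of $\Gamma$. Thus $\pi_X\circ\pi_N^{-1}$ extends $\psi$ continuously and injectively to a neighborhood of $D_r$ in $N$. By compactness this neighborhood contains $D_{r'}$ for some $r'>r$.

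\smallskip
\emph{Step 3: if $0<r\le\eps$ and all smaller numbers are good, then $r$ is good.}
By Step~1 there is an injective lift $\psi$ on $D_r^-$. Its values lie in the compact set $\{h\circ G\le b\}$. Let $z\in D$ with $s(z)=r$. By Lemma~\ref{lem:local}(b), $z$ has a decreasing basis of neighborhoods $U_j$ in $D$ with $U_j\cap D_r^-$ nonempty and connected. The closures of the sets $\psi(U_j\cap D_r^-)$ are nested, compact and connected. Their intersection is therefore a nonempty connected subset of the discrete set $G^{-1}(E(z))$, that is, a point. So $\psi$ has a limit at every such $z$, and it extends to a lift on $D_r$.

Suppose that $\psi(z)=\psi(z')$ with $z\ne z'$. We may assume $s(z)=r$. We claim that there are sequences
\begin{equation}\label{eq:sequences}
 z_k\to z,\quad z_k'\to z'\quad\text{in }D_r^-,\qquad E(z_k)=E(z_k').
\end{equation}
If $s(z')>0$, apply Lemma~\ref{lem:local}(a) at $x=E(z)=E(z')$ to the images of the levels of $s$ through $z$ and $z'$. For large $k$, let $z_k$ and $z_k'$ be the nearby preimages of $x+v/k$. If $s(z')=0$, take any $z_k\to z$ in $D_r^-$. Then $\psi(z_k)$ tends to the boundary point $\psi(z')$. Hence $E(z_k)=G(\psi(z_k))$ lies on the closed inner side of the corresponding sheet of $F$, and so equals $E(z_k')$ for some $z_k'\to z'$ in $N$. These points lie in $D_r^-$ for large $k$. This proves the claim.

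By \eqref{eq:sequences}, the points $\psi(z_k)$ and $\psi(z_k')$ have the same limit and the same image under $G$. They therefore coincide for large $k$, which contradicts the injectivity of $\psi$ on $D_r^-$. So $r$ is good.

\smallskip
Steps 2 and 3 show that $\eps$ is good. The resulting lift $\psi$ embeds the compact set $D$ in $X$. Put
\[
 X'=\{h\circ G<b\}\setminus\psi(D_\eps^-).
\]
Where $h\circ E<b$ and $s<\eps$, the map $\psi$ is a local homeomorphism to $X$. So $X'$ is closed in $\{h\circ G<b\}$, which gives condition (ii). Off $\psi(D)$, the set $X'$ is open in the interior of $X$. Near a point $\psi(p,\eps)\in X'$, exactly the outer side of the sheet of $F_\eps$ at $p$ has been removed. Hence $(X',G)$ is a filling of $F_\eps$ below $b$, with boundary identified by $p\mapsto\psi(p,\eps)$.
\end{proof}

\begin{proposition}\label{prop:attach}
If $F_\eps$ has a filling below $b$, then $F$ has a filling below $b+\eps/2$.
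\end{proposition}

\begin{proof}
Let $(X,G)$ be the given filling, and consider the slanted collar
\[
 \widehat E(p,s)=F_s(p)-\tfrac12(\eps-s)e,\qquad (p,s)\in M\times[0,\eps].
\]
It runs from $F-\frac\eps2e$ to $F_\eps$. Each $\widehat E(\cdot,s)$ is a translate of $F_s$, hence an immersion with normal $\nu$, and
\[
 \langle\partial_s\widehat E,\nu\rangle=-1+\tfrac12\langle e,\nu\rangle<0 .
\]
So $\widehat E$ is an immersion which moves to the inner side as $s$ increases.

Glue $\{h\circ\widehat E<b\}$ to $X$ along its face $s=\eps$, which is $\partial X$. Near the seam, $\widehat E$ and $G$ parametrize opposite sides of the same sheet of $F_\eps$. Together they form a local homeomorphism there, and we use it to define the smooth structure. Condition (ii) holds on both pieces, and the remaining boundary is the face $s=0$. We have obtained a filling of $F-\frac\eps2e$ below $b$. Now translate it by $\frac\eps2e$.
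\end{proof}

\subsection{Conclusion}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:filling}}]
The empty manifold is a filling of $F$ below $\min h\circ F$. By Propositions~\ref{prop:remove} and~\ref{prop:attach} with $b=t-\eps/4$, a filling of $F$ below $t$ yields one below $t+\eps/4$. After finitely many steps we have a filling $(X,G)$ below some $t>m:=\max h\circ F$, and then $\partial X=M$.

For $m<b<t$, the set $\{h\circ G=b\}$ is compact and contains no boundary point. Its image is thus both compact and open in the hyperplane $\{h=b\}$, and so it is empty. Therefore $X=\{h\circ G\le m\}$ is compact, and $(X,G)$ is an immersed filling.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:main}}]
Lemma~\ref{lem:positive} provides a unit normal for which $H>0$ and \eqref{eq:convex} holds. Theorem~\ref{thm:filling} gives an immersed filling, and Theorem~\ref{thm:ros} finishes the proof.
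\end{proof}

\end{document}
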